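\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sqf}{\mathrm{sf}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Ranks of cyclotomic twists via cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
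Shnidman and Weiss proved that the $\mu_{2n}$-twists of an abelian variety $A$ with multiplication by $\Z[\zeta_n]$, where $n=3^m$, have bounded average rank if $A[1-\zeta_n]$ is a direct sum of characters. If $A[1-\zeta_n]$ only has a full flag, they proved the same for the squarefree twists. We give one short proof of both statements, which shows that a full flag suffices for the whole family. The argument uses no local Selmer conditions, duality theorems or class field theory. It rests on a linear upper bound for the number of cubic extensions of a number field, which we derive from Minkowski's second theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ with absolute Galois group $G_F$, an integer $n=3^m$ with $m\ge1$, and a primitive $n$-th root of unity $\zeta\in\overline F$. Throughout, $A/F$ is an abelian variety of dimension $g$ with \emph{$\zeta$-multiplication}, that is, with a $G_F$-equivariant embedding of rings $\Z[\zeta]\hookrightarrow\End_{\bar F}A$. The group $\mu_{2n}$ then acts on $A$, so every class $d$ in $F^\times/F^{\times2n}\simeq H^1(G_F,\mu_{2n})$ determines a twist $A_d$.

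Let $\fa_d$ be the integral ideal of $F$ that satisfies
\[
v(\fa_d)\equiv v(d)\pmod{2n}\qquad\text{and}\qquad 0\le v(\fa_d)<2n
\]
at each finite prime $v$. The \emph{height} of $d$ is $h(d)=\Nm\fa_d$, and $d$ is \emph{squarefree} if $\fa_d$ is.\footnote{These are the notions used in \cite{SW}. Indeed, if $d_0\in F^\times$ represents $d$ and $I=\{a\in F: a^{2n}d_0\in\cO_F\}$, then $\fa_d=d_0I^{2n}$.} Write $\Sigma_X$ for the finite set of classes of height less than $X$, and $\Sigma_X^\sqf$ for its squarefree members. A non-negative function of $d$ has \emph{bounded average} if its mean on $\Sigma_X$ has finite limsup as $X\to\infty$. For averages over squarefree $d$, we use $\Sigma_X^\sqf$ instead.

\subsection{Mordell--Weil ranks}
Following \cite{SW}, we write $A[\pi]$ for the kernel of $1-\zeta$ on $A(\overline F)$, a $G_F$-submodule of $A[3]$. A \emph{full flag} in a finite $\F_3[G_F]$-module is a chain of submodules, from $0$ to the whole module, whose successive quotients have order $3$.

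\begin{theorem}\label{thm:main}
Suppose that $A[\pi]$ has a full flag. Then $\rk A_d(F)$ has bounded average, both over all $d\in F^\times/F^{\times2n}$ and over squarefree $d$. The same holds for $3^{\rk A_d(F)/(2g)}$.
\end{theorem}

A direct sum of characters has a full flag, so Theorem \ref{thm:main} contains both parts of the main theorem of Shnidman and Weiss \cite[Thm.~1.1]{SW}. It also removes the squarefree hypothesis from the second part. Earlier results of this kind concern the curves $y^2=x^3+k$ \cite{Fouvry,BES} and families of quadratic twists \cite{BKLS}.

\subsection{Classes with restricted ramification}
We deduce Theorem \ref{thm:main} from a statement in which $A$ does not appear. From now on, all primes are finite. Given a finite set $S$ of primes of $F$, let $G_d$ be the Galois group of the maximal extension of $F$ that is unramified at every prime $v\notin S$ with $v\nmid\fa_d$. Let $\chi_d\colon G_F\to\{\pm1\}$ be the character of $F(\sqrt d)/F$. For a character $\psi\colon G_F\to\{\pm1\}$, we write $\F_3(\psi)$ for the corresponding module of order $3$.

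\begin{theorem}\label{thm:H1}
Suppose that $S$ contains the primes above $6$, and let $\psi\colon G_F\to\{\pm1\}$ be a character unramified at the primes outside $S$. Then
\[
\sum_{d\in\Sigma_X}\#H^1(G_d,\F_3(\psi\chi_d))\ll X,
\]
with an implied constant depending only on $F$, $n$ and $S$.
\end{theorem}

For suitable $S$ and $\psi$, these groups contain the $3$-isogeny Selmer groups studied in \cite{SW}. Our method gives upper bounds only. It does not recover the exact Selmer averages found there, nor the explicit constants derived from them.

\subsection{Methods}
The proof in \cite{SW} represents Selmer classes by $\mathrm{SL}_2$-orbits of binary cubic forms. It classifies the integral orbits over local fields, computes the local Kummer images, compares the two, and then applies the orbit counts and sieves of \cite{BES,BSW}. Not every Selmer orbit is integral, which explains the two sets of hypotheses. The direct sum case needs a further argument with dual isogenies and the Greenberg--Wiles formula.

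We avoid these steps by remembering only where a class can ramify. A non-zero element of $H^1(G_d,\F_3(\psi\chi_d))$ defines a cubic extension $L/F$. Tame ramification alone shows that its relative discriminant $\fd_L$ satisfies $\fa_d=\fd_L\fb^2$ away from $S$, for some integral ideal $\fb$. There are $O(X)$ cubic extensions with $\Nm\fd_L\le X$, and $\sum_\fb(\Nm\fb)^{-2}$ converges, so Theorem \ref{thm:H1} follows.

The closest precedent is the work of Fouvry \cite{Fouvry}, to whom the idea of bounding an average rank through cubic fields is due. He treated $y^2=x^3+k$ over $\Q$ by combining Satg\'e's description of the Selmer groups \cite{Satge} with the Davenport--Heilbronn theorem \cite{DH}. Cubic fields whose discriminant divides a given one with square quotient also occur in work of Bhargava and Varma on quadratic orders \cite[\S5]{BV}. The filtration of $A[3]$ by powers of $1-\zeta$ is taken from \cite[\S2]{SW}.

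The $O(X)$ bound for cubic extensions is not new: asymptotic formulas are proved in \cite{DH} over $\Q$ and by Datskovsky and Wright \cite{DW} over $F$. The upper bound is much easier, and we prove it directly. We use the classical index form \cite{DF} and estimate its coefficients by successive minima, as Vemulapalli does over $\Q$ \cite[\S4]{Vem}. As a result, we quote only textbook facts.

\subsection{Outline}
Section \ref{sec:descent} bounds the rank of $A_d(F)$ in terms of the groups in Theorem \ref{thm:H1}. Section \ref{sec:cubic} counts cubic fields, and Section \ref{sec:classes} uses that count to prove Theorem \ref{thm:H1}. Theorem \ref{thm:main} is deduced in Section \ref{sec:end}.

\section{Descent on cyclotomic twists}\label{sec:descent}

Choose a representative of $d$ in $F^\times$ and a $2n$-th root of it. For $\sigma\in G_F$, put $c_\sigma=\sigma(\sqrt[2n]{d})/\sqrt[2n]{d}\in\mu_{2n}$, so that $c_\sigma^n=\chi_d(\sigma)$. By the definition of the twist, $A_d(\overline F)$ is the group $A(\overline F)$ with $\sigma$ acting by $P\mapsto c_\sigma\sigma(P)$. In this section, we assume that $A[\pi]$ has a full flag.

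\begin{lemma}\label{lem:flag}
The module $A[3]$ has a full flag, with quotients $\F_3(\psi_1),\dots,\F_3(\psi_{2g})$ say. For every $d$, the module $A_d[3]$ has a full flag with quotients $\F_3(\psi_1\chi_d),\dots,\F_3(\psi_{2g}\chi_d)$.
\end{lemma}

\begin{proof}
Put $\lambda=1-\zeta$ and $e=2\cdot3^{m-1}$. Then $(\lambda^e)=(3)$ in $\Z[\zeta]$, so $\lambda$ is surjective on $A(\overline F)$. Let $0=H_0\subset\dots\subset H_k=A[\pi]$ be a full flag, and set
\[
H_{i,j}=\{P\in A(\overline F):\lambda^jP\in H_i\}\qquad(0\le i\le k,\quad 0\le j<e).
\]
Since $H_{k,j}=\ker\lambda^{j+1}=H_{0,j+1}$, these groups form a chain from $0$ to $A[3]$ with quotients of order $3$. Each $H_i$ is a $\Z[\zeta]$-module, because $\zeta$ acts trivially on it, and so each $H_{i,j}$ is a $\Z[\zeta]$-module. Each $H_{i,j}$ is also $G_F$-stable, because $H_i$ and the ideal $(\lambda^j)$ are. Hence the chain is a full flag for both the original and the twisted action.

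A group of order $3$ has only two automorphisms, and $n$ is odd. Thus $c_\sigma$ acts on each quotient in the same way as $c_\sigma^n=\chi_d(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $S$ contains the primes above $6$ and the primes of bad reduction for $A$. Then the $\psi_i$ are unramified at the primes outside $S$, and for every $d$,
\[
\rk A_d(F)\le\sum_{i=1}^{2g}\dim_{\F_3}H^1(G_d,\F_3(\psi_i\chi_d)).
\]
\end{lemma}

\begin{proof}
Let $I_v\subset G_F$ be an inertia group at a prime $v\notin S$. If $Q\in A(\overline F)$ and $I_v$ fixes $3Q$, then $I_v$ fixes $Q$. Indeed, for $\sigma\in I_v$ the point $\sigma(Q)-Q$ lies in $A[3]$ and reduces to zero, and reduction at a good prime not dividing $3$ is injective on $A[3]$ \cite[\S C.1]{HS}. In particular, $I_v$ acts trivially on $A[3]$, so the $\psi_i$ are unramified at $v$.

If also $v\nmid\fa_d$, then $2n\mid v(d)$ and $v\nmid 2n$, so $c_\sigma=1$ for $\sigma\in I_v$. The two actions of $I_v$ therefore agree. It follows that $G_F$ acts through $G_d$ on $M=\{Q\in A_d(\overline F):3Q\in A_d(F)\}$. The exact sequence
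\[
0\to A_d[3]\to M\xrightarrow{\ 3\ }A_d(F)\to0
\]
gives an injection $A_d(F)/3A_d(F)\hookrightarrow H^1(G_d,A_d[3])$. Since $\dim H^1(G_d,-)$ is subadditive in short exact sequences, Lemma \ref{lem:flag} gives the inequality.
\end{proof}

\section{Cubic fields of bounded discriminant}\label{sec:cubic}

In this section, implied constants depend only on $F$, and $r=[F:\Q]$.

\begin{proposition}\label{prop:cubic}
For all $X>0$, the number of isomorphism classes of cubic field extensions $L/F$ with $\Nm\fd_L\le X$ is $O(X)$.
\end{proposition}

For $a\in\overline F$, let $\|a\|$ be the maximum of $|\tau(a)|$ over the embeddings $\tau\colon\overline F\to\C$. A non-zero algebraic integer has $\|a\|\ge1$, and $\cO_F$ is a lattice in $F\otimes\R$. Hence
\begin{equation}\label{eq:box}
\#\{a\in\cO_F:0<\|a\|\le T\}\ll T^r\qquad\text{for all }T>0.
\end{equation}
When $T\gg1$, the same bound holds with $a=0$ included. We will show that each cubic field is defined by many polynomials with small coefficients, and then count the polynomials.

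\begin{lemma}\label{lem:polys}
For each cubic extension $L/F$, there are powers of two $1\le s\le t$ such that:
\begin{enumerate}
\item $(st)^{2r}\ll\Nm\fd_L$;
\item at least $t/s$ polynomials $f=a_3x^3+a_2x^2+a_1x+a_0\in\cO_F[x]$ satisfy $F[x]/(f)\simeq L$ and
\begin{equation}\label{eq:coeffs}
0<\|a_3\|\ll s^2/t,\qquad\|a_2\|\ll s,\qquad\|a_1\|\ll t,\qquad\|a_0\|\ll t^2/s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha\in\cO_L\setminus F$ with $\|\alpha\|$ minimal, and then $\beta\in\cO_L\setminus(F+F\alpha)$ with $\|\beta\|$ minimal. Let $s$ and $t$ be the powers of two with $s\le\|\alpha\|<2s$ and $t\le\|\beta\|<2t$. Then $1\le s\le t$.

Consider the $3r$ successive minima of the lattice $\cO_L\subset L\otimes\R$ for the norm $\|\cdot\|$. All are at least $1$. Since $F$ and $F+F\alpha$ have dimensions $r$ and $2r$ over $\Q$, the last $2r$ are at least $s$, and the last $r$ are at least $t$. By Minkowski's second theorem, their product is at most a constant times the covolume of $\cO_L$, which is $O((\Nm\fd_L)^{1/2})$. This proves (i).

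For $i=1,2,3$, let $\alpha_i$ and $\beta_i$ be the images of $\alpha$ and $\beta$ under the three $F$-embeddings $L\to\overline F$. Put
\[
\delta=\det\begin{pmatrix}1&\alpha_1&\beta_1\\1&\alpha_2&\beta_2\\1&\alpha_3&\beta_3\end{pmatrix},\qquad
\Lambda=\cO_F+\cO_F\alpha+\cO_F\beta,\qquad q=[\cO_L:\Lambda].
\]
Then $\delta^2\in F^\times$ is the discriminant of the basis $1,\alpha,\beta$, so $|\Nm_{F/\Q}(\delta^2)|=q^2\Nm\fd_L$. Also $\|\delta\|\ll st$. For each $\tau\colon\overline F\to\C$, we use this bound on all but one of the $r$ factors of the norm. Together with (i), this gives
\[
q^2(st)^{2r}\ll|\Nm_{F/\Q}(\delta^2)|\ll|\tau(\delta)|^2(st)^{2r-2},
\]
and therefore
\begin{equation}\label{eq:delta}
\|q/\delta\|\ll(st)^{-1}.
\end{equation}

Now define
\begin{equation}\label{eq:f}
f(x)=\frac q\delta\prod_{i<j}\bigl((\alpha_j-\alpha_i)x+\beta_j-\beta_i\bigr).
\end{equation}
To see that $f$ is integral, let $\theta=\alpha x+\beta\in\cO_L[x]$. Since $q\cO_L\subset\Lambda$, we have $(1,\theta,q\theta^2)=(1,\alpha,\beta)B$ for a $3\times3$ matrix $B$ over $\cO_F[x]$. Apply the three embeddings and take determinants. By Vandermonde's formula, $f=\det B\in\cO_F[x]$.

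As $\alpha$ generates $L$, the $\alpha_i$ are distinct. So $f$ has degree $3$, with roots
\[
\rho_k=-\frac{\beta_j-\beta_i}{\alpha_j-\alpha_i},\qquad\{i,j,k\}=\{1,2,3\}.
\]
If two of these had a common value $\rho$, then $\alpha_i\rho+\beta_i$ would be independent of $i$, contradicting $\delta\ne0$. The roots are thus distinct, and $G_F$ permutes them as it permutes the three embeddings. Hence $F[x]/(f)\simeq L$.

Finally, consider the translates $f(x+l)$ for the integers $0\le l<t/s$. These $t/s$ polynomials are distinct, lie in $\cO_F[x]$, and define $L$. By \eqref{eq:f}, each is $q/\delta$ times a product of three factors $ux+w$ with $\|u\|\le4s$ and $\|w\|\le8t$. By \eqref{eq:delta}, its coefficient of $x^i$ satisfies $\|a_i\|\ll s^it^{3-i}/(st)$, which is \eqref{eq:coeffs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
Fix $s$ and $t$. The quantities $s$, $t$ and $t^2/s$ are at least $1$, and $a_3\neq0$. So by \eqref{eq:box}, the number of polynomials satisfying \eqref{eq:coeffs} is
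\[
\ll\Bigl(\frac{s^2}{t}\cdot s\cdot t\cdot\frac{t^2}{s}\Bigr)^r=(st)^{2r}.
\]
Each polynomial defines at most one field. Hence Lemma \ref{lem:polys} assigns the pair $(s,t)$ to $O((st)^{2r}s/t)$ fields. The pair is determined by the integers $a,b\ge0$ with $st=2^a$ and $t/s=2^b$, and $\Nm\fd_L\le X$ forces $2^{2ra}\ll X$. The number of fields is therefore
\[
\ll\sum_{b\ge0}2^{-b}\sum_{\substack{a\ge0\\2^{2ra}\ll X}}2^{2ra}\ll X.\qedhere
\]
\end{proof}

\section{Cohomology classes and discriminants}\label{sec:classes}

Let $S$ and $\psi$ be as in Theorem \ref{thm:H1}. Implied constants may now depend on $F$, $n$ and $S$. For an ideal $\fa$, we write $\fa'$ for its prime-to-$S$ part. We begin by counting the twists themselves.

\begin{lemma}\label{lem:twists}\mbox{}
\begin{enumerate}
\item The map $d\mapsto\fa_d'$ on $F^\times/F^{\times2n}$ has fibers of bounded size.
\item We have $\#\Sigma_X\ll X$, and $\#\Sigma_X^\sqf\gg X$ for large $X$.
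\end{enumerate}
\end{lemma}

\begin{proof}
The non-empty fibers in (i) are cosets of the group $U$ of classes $d$ with $2n\mid v(d)$ for all $v\notin S$. Taking the $2n$-th root of the ideal $d\cO_{F,S}$ gives an exact sequence
\[
\cO_{F,S}^\times/\cO_{F,S}^{\times2n}\to U\to\Cl(\cO_{F,S}).
\]
The outer groups are finite, so $U$ is finite.

For (ii), recall that each ideal class contains $(\kappa+o(1))X$ integral ideals of norm less than $X$, where $\kappa>0$ depends only on $F$ \cite[VI, \S3]{Lang}. With (i), this gives the upper bound. By M\"obius inversion and dominated convergence, the number of squarefree principal ideals of norm less than $X$ is
\[
\sum_{\fb}\mu(\fb)\,\#\bigl\{\fc\in[\fb]^{-2}:\Nm\fc<X/(\Nm\fb)^2\bigr\}\sim\kappa X\prod_v\bigl(1-(\Nm v)^{-2}\bigr),
\]
where $\fb$ and $\fc$ run over integral ideals. Each such principal ideal equals $\fa_d$ for any generator $d$, which gives the lower bound.
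\end{proof}

\begin{lemma}\label{lem:disc}
Fix $d$. There is an at most two-to-one map from the non-zero classes in $H^1(G_d,\F_3(\psi\chi_d))$ to isomorphism classes of cubic extensions $L/F$. Every $L$ in its image satisfies
\begin{equation}\label{eq:key}
\fa_d'=\fd_L'\,\fb^2
\end{equation}
for some integral ideal $\fb$.
\end{lemma}

\begin{proof}
A cocycle $\xi$ defines an action of $G_d$ on the set $\F_3$ by
\[
\sigma\cdot x=(\psi\chi_d)(\sigma)\,x+\xi(\sigma).
\]
If $\xi$ is not a coboundary, this action has no fixed point. It is then transitive, and so corresponds to a cubic extension $L/F$. Every permutation of $\F_3$ has the form $x\mapsto\pm x+b$. Hence two cocycles give isomorphic fields exactly when their classes agree up to sign. Moreover, $x\mapsto\pm x+b$ has sign $\pm1$, so the sign character of the action is $\psi\chi_d$.

Let $v\notin S$. Since $v\nmid6$, the ramification at $v$ is tame, and inertia acts through a cyclic group of order $1$, $2$ or $3$. For a tame extension, $v(\fd_L)$ is the degree minus the number of inertia orbits \cite[III, \S6]{Serre}. In the three cases, it equals $0$, $1$ or $2$, respectively. Since $\psi$ is unramified at $v$, the sign character ramifies at $v$ exactly when $v(\fa_d)$ is odd. Thus:
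\begin{itemize}
\item if $v(\fa_d)=0$, then inertia is trivial in $G_d$, and $v(\fd_L)=0$;
\item if $v(\fa_d)$ is odd, then inertia acts through a transposition, and $v(\fd_L)=1$;
\item if $v(\fa_d)$ is even and positive, then inertia acts by even permutations, and $v(\fd_L)\in\{0,2\}$.
\end{itemize}
In each case, $v(\fa_d)-v(\fd_L)$ is even and non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H1}]
The zero classes contribute $\#\Sigma_X\ll X$. To each pair $(d,\xi)$, with $d\in\Sigma_X$ and $\xi$ a non-zero class, attach the pair $(L,\fb)$ of Lemma \ref{lem:disc}. By \eqref{eq:key}, the pair $(L,\fb)$ determines $\fa_d'$. This leaves $O(1)$ choices for $d$ by Lemma \ref{lem:twists}(i), and then at most two for $\xi$. So it suffices to count the pairs $(L,\fb)$.

Each completion $F_v$ has only finitely many extensions of degree at most $3$. Hence $\Nm\fd_L\le C\Nm\fd_L'$ for a constant $C$ depending only on $F$ and $S$, and \eqref{eq:key} gives $\Nm\fd_L\le CX/(\Nm\fb)^2$. By Proposition \ref{prop:cubic}, the number of pairs $(L,\fb)$ is
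\[
\ll\sum_\fb\frac{X}{(\Nm\fb)^2}\ll X.\qedhere
\]
\end{proof}

\section{Boundedness of the average rank}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ consist of the primes above $6$ and the primes of bad reduction for $A$. For each $d$, one of the $2g$ terms in Lemma \ref{lem:descent} is at least $\rk A_d(F)/(2g)$. The characters $\psi_i$ do not depend on $d$, so Theorem \ref{thm:H1} gives
\[
\sum_{d\in\Sigma_X}3^{\rk A_d(F)/(2g)}\le\sum_{i=1}^{2g}\sum_{d\in\Sigma_X}\#H^1(G_d,\F_3(\psi_i\chi_d))\ll gX.
\]
The sum over $\Sigma_X^\sqf$ is no larger. By Lemma \ref{lem:twists}(ii), we have $\#\Sigma_X\ge\#\Sigma_X^\sqf\gg X$ for large $X$. Hence $3^{\rk A_d(F)/(2g)}$ has bounded average over both families. Since $y\le3^y$ for $y\ge0$, so does $\rk A_d(F)$.
\end{proof}

\begin{thebibliography}{BKLS19}

\bibitem[BES20]{BES}
M.~Bhargava, N.~Elkies, and A.~Shnidman, \emph{The average size of the $3$-isogeny Selmer groups of elliptic curves $y^2=x^3+k$}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 299--327.

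\bibitem[BKLS19]{BKLS}
M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver, and A.~Shnidman, \emph{$3$-isogeny Selmer groups and ranks of abelian varieties in quadratic twist families over a number field}, Duke Math. J. \textbf{168} (2019), 2951--2989.

\bibitem[BSW15]{BSW}
M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem[BV16]{BV}
M.~Bhargava and I.~Varma, \emph{The mean number of $3$-torsion elements in the class groups and ideal groups of quadratic orders}, Proc. Lond. Math. Soc. (3) \textbf{112} (2016), 235--266.

\bibitem[DF64]{DF}
B.~N. Delone and D.~K. Faddeev, \emph{The theory of irrationalities of the third degree}, Transl. Math. Monogr. 10, Amer. Math. Soc., 1964.

\bibitem[DH71]{DH}
H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

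\bibitem[DW88]{DW}
B.~Datskovsky and D.~J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988), 116--138.

\bibitem[Fou93]{Fouvry}
\'E.~Fouvry, \emph{Sur le comportement en moyenne du rang des courbes $y^2=x^3+k$}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Birkh\"auser, 1993, 61--84.

\bibitem[HS00]{HS}
M.~Hindry and J.~H. Silverman, \emph{Diophantine geometry: an introduction}, Grad. Texts in Math. 201, Springer, 2000.

\bibitem[Lan94]{Lang}
S.~Lang, \emph{Algebraic number theory}, 2nd ed., Grad. Texts in Math. 110, Springer, 1994.

\bibitem[Sat86]{Satge}
Ph.~Satg\'e, \emph{Groupes de Selmer et corps cubiques}, J. Number Theory \textbf{23} (1986), 294--317.

\bibitem[Ser79]{Serre}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[SW25]{SW}
A.~Shnidman and A.~Weiss, \emph{Ranks of abelian varieties in cyclotomic twist families}, Algebra Number Theory \textbf{19} (2025); arXiv:2107.06803.

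\bibitem[Vem24]{Vem}
S.~Vemulapalli, \emph{The distribution of lattices arising from orders in low degree number fields}, arXiv:2404.18985.

\end{thebibliography}

\end{document}
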